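\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{que}[thm]{Question}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rational curves with an $m$-fold point]{An elementary proof of the recursion for rational curves with an $m$-fold point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N10, 14H50}

\keywords{Enumerative geometry, rational curve, multiple point, ruled surface}


\begin{abstract}
Biswas, Chaudhuri, Choudhury, Mukherjee and Paul found a recursion that counts rational plane curves with an $m$-fold point, using stable maps to a family of blown-up planes. We derive their recursion from one intersection number on a ruled surface and one application of the implicit function theorem. The proof counts the plane curves themselves, and uses neither stable maps nor Gromov--Witten invariants.
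\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich's formula \cite{KM} determines, by induction on $d$, how many rational plane curves of degree $d$ contain $3d-1$ general points. By giving up some of the points, one can impose a singularity worse than a node.

\begin{que}\label{qu}
How many rational curves of degree $d$ in $\cp^2$ contain $3d+1-m$ general points and have, somewhere, a point of multiplicity $m$?
\end{que}

For $m=3$, answers were given by Katz, Qin and Ruan \cite{KQR}, Vakil \cite{Va}, Ran \cite{Ran2} and Zinger \cite{Zi}, among others. The variant in which the position of the multiple point is prescribed was treated by Gathmann \cite{Ga} and by G\"ottsche and Pandharipande \cite{GP}. For arbitrary $m$, Question \ref{qu} was answered by Biswas, Chaudhuri, Choudhury, Mukherjee and Paul. Our purpose is to give a simpler proof of their theorem.

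\begin{mthm}[\cite{BCCMP}]\label{main}
Let $m\geq 3$. The number of rational curves of degree $d$ in $\cp^2$ that have an $m$-fold point and contain $3d+1-m$ general points is $N_{(d,m)}(3d+1-m,\,0)$, where the numbers $N_\alpha(r,\theta)$ are determined by \eqref{boundary}, \eqref{recursion} and the initial values in Proposition \ref{base}. Each of these curves has exactly one $m$-fold point, and that point is ordinary.
\end{mthm}

In \cite{BCCMP}, the $N_\alpha(r,\theta)$ are intersection numbers on a space of stable maps to the blow-ups of $\cp^2$ at a varying point. That proof uses intersection theory on this space, an irreducibility theorem of Testa, the enumerative meaning of the Gromov--Witten invariants of the blow-up, and a correspondence theorem leading back to plane curves. A virtual class and a WDVV equation for such families of targets were later developed in \cite{BDOP}. None of this is needed here. We define $N_\alpha(r,\theta)$ as the cardinality of a set of plane curves. Apart from Kleiman's transversality theorem, we use only textbook facts about curves and surfaces.

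The idea of computing on a ruled surface is due to Caporaso and Harris \cite{CH} and to Ran \cite{Ran1}, and our equation \eqref{ruled} is an instance of \cite[Theorem 1]{Ran1}. We include its short proof. To apply that method to a given family, one must find the reducible fibres and their multiplicities. What we add is a direct way of doing so for a moving $m$-fold point, based on the common factor that such a point forces into a parametrization.

\section{The idea behind the proof}

Drop one point condition. The curves then move in a one-parameter family, and their normalizations are the fibres of a surface $S$ with a map $f\colon S\to\cp^2$. The number we want is the degree of $f$, that is, $H^2$ for $H=f^*\mathcal O(1)$. Two of the remaining points give disjoint sections $A_1,A_2$ contracted by $f$, so
\[
H^2=(H-dA_1)\cdot(H-dA_2).
\]
Both factors have degree zero on the fibres. Hence only the reducible fibres contribute to the product.

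A dimension count shows that a reducible fibre consists of two curves $C_1,C_2$, whose multiplicities $m_1,m_2$ at the multiple point $q$ add up to $m$. They meet at $d_1d_2-m_1m_2$ further points, and we must show that each of these can be smoothed in exactly one way. Now a rational curve with an $m$-fold point at $q\in\C^2$ has a parametrization
\[
q+\frac hw\,(u,v),\qquad \deg h=m .
\]
This expression makes sense on every conic $xy=\eps$, including the reducible one $xy=0$. Its coefficients and $\eps$ vary independently, and the multiple point is preserved automatically. The implicit function theorem then takes care of the point conditions.

\section{The recursion on a ruled surface}

\subsection{The parameter space}

Write $\alpha=(d,m)$ and $\alpha_i=(d_i,m_i)$ for elements of $\mathbb Z^2$, and put $\alpha_1\cdot\alpha_2=d_1d_2-m_1m_2$. Rational curves are reduced and irreducible. A point of multiplicity $m\geq0$ is \emph{ordinary} if the curve has $m$ smooth branches there with distinct tangents. For $d\geq1$, let
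\[
V_\alpha=\{(C,q)\in|\mathcal O(d)|\times\cp^2 \;:\; C\text{ is rational and }\operatorname{mult}_qC=m\}.
\]
By B\'ezout's theorem, $V_\alpha$ is empty unless $0\leq m<d$ or $\alpha=(1,1)$.

\begin{lmm}\label{dimension}
Suppose that $V_\alpha\neq\emptyset$. Then $V_\alpha$ is constructible, and its fibres over $\cp^2$ are irreducible of dimension $3d-1-m$. For general $(C,q)\in V_\alpha$ the point $q$ is ordinary, and if $m\geq3$ no other point of $C$ has multiplicity $\geq m$.
\end{lmm}

\begin{proof}
By homogeneity we may take $q=[0:0:1]$. The multiplicity of $C$ at $q$ is the length of the preimage of $q$ in the normalization. So the birational parametrizations of our curves are
\[
[hu:hv:w],\qquad \deg h=m,\quad \deg u=\deg v=d-m,\quad \deg w=d,
\]
where the binary forms $h,u,v,w$ are subject only to open conditions: $\gcd(u,v)=\gcd(h,w)=1$, and the image cycle is reduced. There are $3d-m+4$ coefficients. The tuples giving one curve form a set of dimension $5$, accounted for by $PGL_2$ and two scalings. This proves the first assertion. For a general tuple, $h$ has $m$ distinct roots and $[u:v]$ takes distinct values at them, so $q$ is ordinary.

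If $m\geq3$ and $[0:1:0]$ also has multiplicity $\geq m$, the parametrization is $[hh'u:hv:h'w]$ with $\deg h=\deg h'=m$. Now there are $3d-2m+5$ coefficients and three scalings. Letting both points move, we get a family of dimension at most $3d-2m+3$, which is less than $\dim V_\alpha=3d+1-m$.
\end{proof}

We use two general position statements. The first follows from the dimension of the incidence correspondence.

\smallskip\noindent
(G) \emph{Take a constructible family of dimension $n$ of plane curves, each accompanied by a point $q\in\cp^2$. Require the curve to contain $s$ general points, and $q$ to lie on a general linear subspace of codimension $\theta$. The remaining members form a set of dimension at most $n-s-\theta$. The reduced members that are singular at one of the $s$ points form a set of dimension at most $n-s-\theta-1$. If $n=s+\theta$, the number of remaining members does not depend on the general choices, and they avoid any given subfamily of smaller dimension.}

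\smallskip\noindent
(K) (Kleiman \cite{Kl}.) \emph{Let a connected algebraic group act transitively on a complex variety $X$, and let $Y,Z$ be smooth varieties mapping to $X$. For general $g$, the fibre product $gY\times_XZ$ is empty or smooth of dimension $\dim Y+\dim Z-\dim X$.}

\subsection{Recursive formula}

Let $r,\theta\geq0$. If $d\geq1$, $\theta\leq2$ and
\begin{equation}\label{balance}
r+\theta=3d+1-m,
\end{equation}
let $N_\alpha(r,\theta)$ be the number of pairs $(C,q)\in V_\alpha$ such that $C$ contains $r$ general points and $q$ lies on a general linear subspace of codimension $\theta$. In all other cases put $N_\alpha(r,\theta)=0$, except that $N_{(0,-1)}(0,2)=1$. This last convention matches \cite{BCCMP} and will have no effect. Put
\begin{equation}\label{boundary}
\mathcal B_{\alpha_1,\alpha_2}(s_1,s_2,\theta)=\sum_{j=0}^2N_{\alpha_1}(s_1,\theta+2-j)\,N_{\alpha_2}(s_2,j).
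\end{equation}

\begin{thm}\label{rec}
For all $\alpha$, all $\theta\geq0$ and all $r\geq3$,
\begin{equation}\label{recursion}
\begin{split}
N_\alpha(r,\theta)=\sum_{\substack{r_1+r_2=r-3\\ \alpha_1+\alpha_2=\alpha}}\binom{r-3}{r_1}(\alpha_1\cdot\alpha_2)
\Big(&d_1d_2\,\mathcal B_{\alpha_1,\alpha_2}(r_1+1,r_2+1,\theta)\\
&-d_1^2\,\mathcal B_{\alpha_1,\alpha_2}(r_1,r_2+2,\theta)\Big).
\end{split}
\end{equation}
\end{thm}

This is the formula of \cite{BCCMP}, where $d_i$ is written $\alpha_i\cdot l$. Only terms with $d_1,d_2\geq1$ can be nonzero. For $r\leq2$ the sum would be empty, and the values are given instead by the next statement, which contains all the base cases of \cite{BCCMP}.

\begin{prp}\label{base}
The numbers $N_\alpha(r,\theta)$ have the following initial values.
\begin{enumerate}[\upshape(i)]
\item $N_\alpha(r,\theta)=0$ in each of these cases: \eqref{balance} fails; $\theta\geq3$; $d<0$; $m<0$ and $(d,m,\theta)\neq(0,-1,2)$; $m\geq\max(d,2)$.
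\item For $r=3d-1-m$, the number $N_\alpha(r,2)$ counts the rational curves of class $dL-mE$ through $r$ general points on the blow-up of $\cp^2$ at a point. Here $L$ is the class of a line and $E$ is the exceptional curve.
\item $N_{(1,0)}(4,0)=N_{(1,0)}(3,1)=N_{(1,1)}(3,0)=0$, and\\
$N_{(1,0)}(2,2)=N_{(1,1)}(1,2)=N_{(1,1)}(2,1)=1$.
\end{enumerate}
\end{prp}

\subsection{The one-parameter family}\label{family}

Assume \eqref{balance}, with $d\geq1$, $r\geq3$ and $\theta\leq2$. Fix a line at infinity $L_\infty$. Choose a general linear subspace $\Lambda$ of codimension $\theta$, and then general points $p_1,\dots,p_{r-1}$.

A \emph{broken curve} of type $(\alpha_1,\alpha_2)$, where $\alpha_1+\alpha_2=\alpha$, is a triple $(C_1,C_2,q)$ such that $(C_i,q)\in V_{\alpha_i}$, $q\in\Lambda$, and $C_1\cup C_2$ contains every $p_k$. We always number the components so that $p_2\in C_2$.

\begin{lmm}\label{broken}
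There are finitely many broken curves, and the following hold.
\begin{enumerate}[\upshape(a)]
\item The point $q$ is an ordinary $m$-fold point of $C_1\cup C_2$. Away from $q$, the two components meet transversally, in $\alpha_1\cdot\alpha_2$ points. Each $p_k$ is a smooth point of $C_1\cup C_2$. The line $L_\infty$ misses $q$ and meets $C_1\cup C_2$ in $d$ distinct points.
\item Divide the $p_k$ into two sets of sizes $s_1,s_2$, with $p_2$ in the second. Exactly $\mathcal B_{\alpha_1,\alpha_2}(s_1,s_2,\theta)$ broken curves of type $(\alpha_1,\alpha_2)$ have the $i$-th set on $C_i$ for $i=1,2$. There are none with $s_1=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The family $V_{\alpha_1}\times_{\cp^2}V_{\alpha_2}$, if nonempty, is irreducible of dimension $3d-m=(r-1)+\theta$. The stabilizer of $q$ in $PGL_3$ is transitive on $\cp^2\setminus\{q\}$ and on the directions at $q$. So in a general member, the two curves have no common tangent at $q$ and, by (K), are transverse elsewhere. Finiteness and (a) now follow from (G), Lemma \ref{dimension} and B\'ezout's theorem.

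For (b), let $X_i\subset V_{\alpha_i}$ consist of the pairs whose curve contains the $i$-th set. Its dimension is at most $\theta_i:=3d_i+1-m_i-s_i$, and $\theta_1+\theta_2=\theta+2$. We must count the points of $X_1\times_{\cp^2}X_2\times_{\cp^2}\Lambda$. By (G) there are none unless both $\theta_i\geq\theta$, that is, both $\theta_i\leq2$; and \eqref{boundary} also vanishes unless this holds. When it holds, $s_i\geq3d_i-1-m_i\geq1$. By definition, the push-forward of $X_i$ to $\cp^2$ is a $\theta_i$-cycle of degree $N_{\alpha_i}(s_i,\theta_i)$. The two sets of points and $\Lambda$ can be translated independently by $PGL_3$. Hence (K) and B\'ezout's theorem give $N_{\alpha_1}(s_1,\theta_1)N_{\alpha_2}(s_2,\theta_2)$ points. This is the only term of \eqref{boundary} that can be nonzero.
\end{proof}

Let $\Gamma\subset V_\alpha$ be the set of pairs with $q\in\Lambda$ and $p_1,\dots,p_{r-1}\in C$. By (G), $\dim\Gamma\leq1$. Let $B$ be the normalization of the one-dimensional part of its closure in $|\mathcal O(d)|\times\Lambda$. It may be disconnected or empty. Each $b\in B$ gives a pair $(C_b,q_b)$. Let $S$ be the normalization of the surface $\{(b,p):p\in C_b\}\subset B\times\cp^2$, with projections
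\[
\pi\colon S\longrightarrow B,\qquad f\colon S\longrightarrow\cp^2 .
\]
A general fibre $S_b$ is the normalization of $C_b$, and by (G) each $p_k$ is a smooth point of that curve. Hence $p_k$ determines a section $A_k$ of $\pi$ with $f(A_k)=p_k$.

\begin{lmm}\label{limits}
Every fibre $S_b$ is either a $\cp^1$, or two copies of $\cp^1$ joined at a node. In the second case $(C_b,q_b)$ is a broken curve, and the two copies are the normalizations of its components.
\end{lmm}

\begin{proof}
All fibre components of a surface fibred in rational curves are rational. So $C_b=\sum_{i=1}^kn_iC_i$, with distinct curves $C_i$ and $(C_i,q_b)\in V_{\alpha_i}$. Here $\sum n_id_i=d$, and $\sum n_im_i\geq m$ by semicontinuity. Put $e_i=3d_i-m_i\geq2$. Lemma \ref{dimension} and (G) give
\[
\sum n_ie_i\;\leq\;3d-m\;=\;(r-1)+\theta\;\leq\;2+\sum(e_i-1).
\]
Thus $\sum(n_i-1)e_i\leq2-k$. It follows that every $n_i=1$, that $k\leq2$, and that $m_1+m_2=m$ if $k=2$.

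Since $C_b$ is reduced, $S_b\to C_b$ is generically an isomorphism on each component. Since $S$ is normal, $S_b$ has no embedded points. So $S_b$ is a reduced connected curve of arithmetic genus $0$ with $k\leq2$ components, as claimed.
\end{proof}

The converse is proved in Section \ref{smoothing}.

\begin{prp}\label{smooth}
The surface $S$ is smooth. Recording the image $\nu$ of the node gives a bijection between the reducible fibres of $\pi$ and the broken curves $(C_1,C_2,q)$ equipped with a point $\nu\in(C_1\cap C_2)\setminus\{q\}$.
\end{prp}

\subsection{Proofs of the recursion and the initial values}

\begin{proof}[Proof of Theorem \ref{rec}]
Both sides vanish unless the assumptions of Section \ref{family} hold. Let $H=f^*\mathcal O(1)$. A general point $p_r$ avoids any given finite set of curves, and by (G) it is a smooth point of each member of $\Gamma$ through it. Its preimages in $S$ therefore correspond to these members, and $H^2=N_\alpha(r,\theta)$. Since $H\cdot A_k=0$ and $A_1\cdot A_2=0$,
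\[
N_\alpha(r,\theta)=(H-dA_1)\cdot(H-dA_2).
\]

In each reducible fibre $S_b$, let $F_b$ be the component over $C_1$, which is the one that misses $A_2$. Write $d_i(b)=\deg C_i$. The class $H-dA_2$ has degree zero on the generic fibres, so it is trivial on them. It is therefore a combination of whole fibres and the curves $F_b$. From $F_b^2=-1$ and $(H-dA_2)\cdot F_b=d_1(b)$ we get
\[
H-dA_2\;\sim\;-\sum_bd_1(b)F_b+(\text{whole fibres}).
\]
The class $H-dA_1$ has degree zero on whole fibres. Its degree on $F_b$ is $-d_2(b)$ if $p_1\in C_1$, and $d_1(b)$ if $p_1\in C_2$. Hence
\begin{equation}\label{ruled}
N_\alpha(r,\theta)=\sum_{b\,:\,p_1\in C_1}d_1(b)d_2(b)\;-\sum_{b\,:\,p_1\in C_2}d_1(b)^2 .
\end{equation}
Sort the fibres by their type $(\alpha_1,\alpha_2)$ and by the number $r_1$ of points among $p_3,\dots,p_{r-1}$ that lie on $C_1$. These points can be chosen in $\binom{r-3}{r_1}$ ways. By Lemma \ref{broken}, each choice gives $\mathcal B_{\alpha_1,\alpha_2}(r_1+1,r_2+1,\theta)$ broken curves in the first sum and $\mathcal B_{\alpha_1,\alpha_2}(r_1,r_2+2,\theta)$ in the second. By Proposition \ref{smooth}, each broken curve accounts for $\alpha_1\cdot\alpha_2$ fibres. This turns \eqref{ruled} into \eqref{recursion}.
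\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
In (i), either the number is zero by definition or $V_\alpha$ is empty. For (ii), take strict transforms if $d\geq1$; the only irreducible curve on the blow-up with $d\leq0$ is $E$. For (iii), three general points lie on no line, while two lie on one line, which meets a general line once.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
By definition, $N_{(d,m)}(3d+1-m,0)$ counts the curves in question together with a choice of $m$-fold point. By Lemma \ref{dimension} and (G), that point is unique and ordinary. Proposition \ref{base} gives all values with $d\leq1$. For $d\geq2$, every case not covered by (i) has $r=3d+1-m-\theta\geq2d\geq4$, so \eqref{recursion} expresses it through smaller degrees. Thus the recursion and the initial values determine all the numbers, including those in (ii).
\end{proof}

\section{A smoothing result}\label{smoothing}

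We use the standard local model for smoothing a node. Let $Q_\eps\subset\cp^1\times\cp^1$ be the closure of $\{xy=\eps\}$, and for $i,j\geq0$ put
\[
P(i,j)=\langle\,1,\;x,\dots,x^i,\;y,\dots,y^j\,\rangle .
\]
For every $\eps$, including $0$, this is the space of functions on $Q_\eps$ with poles of order at most $i$ at $x=\infty$, at most $j$ at $y=\infty$, and no others. Take $i+j$ distinct smooth points of the affine part of $Q_\eps$; if $\eps=0$, take $i$ on the $x$-axis and $j$ on the $y$-axis. Up to a scalar, exactly one nonzero element of $P(i,j)$ vanishes at them. It has no other zeros, and its pole orders are exactly $i$ and $j$. In particular, its constant term is nonzero if $\eps=0$.

\begin{proof}[Proof of Proposition \ref{smooth}]
By Lemma \ref{limits}, $S$ is smooth away from the nodes of the reducible fibres. We work in the analytic topology.

\smallskip
\emph{Step 1: the points over $q$.} Let $S_b$ be reducible. Since $q_b$ is an ordinary point of $C_b$, its scheme-theoretic preimage in $S_b$ is reduced. It has $m-1$ points if the node maps to $q_b$, and $m$ points otherwise. So the finite map $(\pi,f)$ is an embedding near each of these points, and each accounts for length at most one in the fibre over a nearby $(t,q_t)$. For $t\neq b$ that fibre has length $m$. Hence the node does not map to $q_b$, and the $m$ points over $q_b$ extend to local sections of $\pi$ lying over $q_t$.

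\smallskip
\emph{Step 2: a normal form.} Now take any broken curve $(C_1,C_2,q)$ and any $\nu\in(C_1\cap C_2)\setminus\{q\}$. Glue the normalizations of $C_1$ and $C_2$ at $\nu$. On each component choose one point over $L_\infty$ and one point over some $p_k$, as Lemma \ref{broken} allows. Identify the glued curve with $Q_0$ so that the chosen points become $x=\infty$, $x=1$ on $C_1$, and $y=\infty$, $y=1$ on $C_2$. This gives a map $\varphi\colon Q_0\to\cp^2$, which we regard as a meromorphic function with values in $\C^2=\cp^2\setminus L_\infty$.

Let $h\in P(m_1,m_2)$ vanish at the $m$ points over $q$. Let $w\in P(d_1-1,d_2-1)$ vanish at the other $d-2$ points over $L_\infty$. Scale both to have constant term $1$. The poles of $\varphi$ are simple, so $(w/h)(\varphi-q)$ has poles only at $x=\infty$ and $y=\infty$, of orders at most $d_1-m_1$ and $d_2-m_2$. Therefore
\begin{equation}\label{normal}
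\varphi=q+\frac hw\,(u,v),\qquad u,v\in P(d_1-m_1,\,d_2-m_2).
\end{equation}
The point over $p_k$ is the value at $\eps=0$ of
\[
z_k=(\zeta_k,\eps/\zeta_k)\ \text{ if }p_k\in C_1,\qquad z_k=(\eps/\zeta_k,\zeta_k)\ \text{ if }p_k\in C_2,
\]
where $\zeta_k\in\C^*$, and $\zeta_k=1$ for the two chosen indices. Let $\omega_0$ be the tuple $(q,h,w,u,v,\zeta)$ so obtained. Allow $q$ to vary in $\Lambda\cap\C^2$, and allow the other entries to vary subject to these normalizations. By \eqref{balance}, the number of free coordinates of such a tuple $\omega$ is
\[
(2-\theta)+m+(d-2)+2(d-m+1)+(r-3)=2(r-1).
\]

\smallskip
\emph{Step 3: existence.} For $(\omega,\eps)$ near $(\omega_0,0)$, formula \eqref{normal} defines a map $\varphi_{\omega,\eps}\colon Q_\eps\to\cp^2$ of degree $d$. Indeed, $hu,hv,w$ are sections of $\mathcal O(d_1,d_2)|_{Q_\eps}$, and they have no common zero at $(\omega_0,0)$. Consider the $2(r-1)$ scalar equations
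\begin{equation}\label{equations}
\varphi_{\omega,\eps}(z_k)=p_k,\qquad k=1,\dots,r-1 .
\end{equation}
At $\eps=0$, the left sides form a rational map $\C^{2(r-1)}\dashrightarrow\C^{2(r-1)}$ in the variable $\omega$. This map depends only on $\Lambda$ and on finitely many discrete choices, and not on the positions of the $p_k$. By generic smoothness, the general point $(p_1,\dots,p_{r-1})$ is a regular value. The implicit function theorem shows that, for small $\eps$, the system \eqref{equations} has a unique solution $\omega_\eps$ near $\omega_0$, and that it is holomorphic in $\eps$.

The image cycle of $\varphi_{\omega_\eps,\eps}$ is close to $C_1+C_2$, so it is reduced. For $\eps\neq0$ it is thus a rational curve of degree $d$. Its multiplicity at the point $q$ of $\omega_\eps$ is at least $m$ because of the factor $h$, and at most $m$ by semicontinuity. We obtain a nonconstant holomorphic map from a disc to $\overline\Gamma$, and it lifts to a map $\gamma$ into $B$. The total space of the $Q_\eps$ is smooth, so its map to $B\times\cp^2$ lifts to the normalization $S$. This lift carries the two axes onto the two components of $S_{\gamma(0)}$, and hence the origin to the node. Thus $S_{\gamma(0)}$ has the prescribed data $(C_1,C_2,q,\nu)$.

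\smallskip
\emph{Step 4: uniqueness and smoothness.} Let $S_b$ be any fibre with these data, identified with $Q_0$ as in Step 2. Near $b$, the points over $L_\infty$ extend to sections by transversality, those over the $p_k$ extend to the $A_k$, and those over $q$ extend by Step 1.

Let $X_\infty,X_1,Y_\infty,Y_1$ be the sections through the four chosen points. Since $\mathcal O(X_\infty)$ has no $H^1$ on the fibres, $x$ extends to a function near $S_b$ with only a simple pole along $X_\infty$, equal to $0$ on $Y_\infty$ and to $1$ on $X_1$. Extend $y$ symmetrically. The product $xy$ has no poles, so it is a function $\eps(t)$ of $t\in B$, with $\eps(b)=0$. The pair $(x,y)$ maps each $S_t$ isomorphically to $Q_{\eps(t)}$. It therefore identifies $S$, near $S_b$, with the family $xy=\eps(t)$.

Apply the construction of Step 2 to $f|_{S_t}$, using the sections above. It gives a tuple $\omega(t)$ with $\omega(b)=\omega_0$. This tuple is holomorphic in $t$, because $h,w,u,v$ are found by linear interpolation problems of constant rank. It solves \eqref{equations} with $\eps=\eps(t)$, so $\omega(t)=\omega_{\eps(t)}$ by uniqueness. As $B\to\overline\Gamma$ is generically injective, we conclude that
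\[
t=\gamma(\eps(t))\qquad\text{for all $t$ near $b$.}
\]
Hence $b=\gamma(0)$, which proves uniqueness. The same identity shows that $\eps$ is a local coordinate on $B$ at $b$, so the surface $xy=\eps(t)$ is smooth.
\end{proof}

\section{Low degree checks}

\subsection{Curves with a point of multiplicity $d-1$}

Let $a_d,b_d,c_d$ be the numbers $N_{(d,d-1)}(2d+2-\theta,\theta)$ for $\theta=2,1,0$. The only splitting that contributes is $(1,1)+(d-1,d-2)$, in either order. For $d\geq2$, formula \eqref{recursion} becomes
\[
a_d=a_{d-1},\qquad b_d=d(d-1)\,a_{d-1},\qquad c_d=d(d-1)\,b_{d-1}-c_{d-1}.
\]
Starting from $(a_1,b_1,c_1)=(1,0,0)$, we find
\[
a_d=1,\qquad b_d=d(d-1),\qquad c_d=12\binom{d+1}{4}.
\]
This recovers the $12$ nodal cubics through $8$ points and the $60$ quartics with a triple point through $10$ points. The values $180$, $420$, $840$, $1512$, $2520$ of $c_5,\dots,c_9$ agree with the tables in \cite[Section 5]{BCCMP}.

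\subsection{Quartics with a chosen node}

Take $\alpha=(4,2)$, $r=11$ and $\theta=0$. The $12$ rational cubics through $8$ points give $N_{(3,1)}(8,1)=36$ and $N_{(3,1)}(9,0)=0$. The unordered splittings $(1,1)+(3,1)$, $(1,0)+(3,2)$ and $(2,1)+(2,1)$ then contribute $792$, $396$ and $672$. The total is $1860$, which is three nodes on each of the $620$ rational quartics through $11$ points.

\begin{thebibliography}{99}

\bibitem{BCCMP} I. Biswas, C. Chaudhuri, A. Choudhury, R. Mukherjee and A. Paul, \emph{Counting rational curves with an $m$-fold point}, arXiv:2212.01664.

\bibitem{BDOP} I. Biswas, N. Das, J. Oh and A. Paul, \emph{Gromov--Witten invariants in family and quantum cohomology}, arXiv:2408.06616.

\bibitem{CH} L. Caporaso and J. Harris, \emph{Enumerating rational curves: the rational fibration method}, Compositio Math. 113 (1998), 209--236.

\bibitem{Ga} A. Gathmann, \emph{Counting rational curves with multiple points and Gromov--Witten invariants of blow-ups}, arXiv:alg-geom/9609010.

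\bibitem{GP} L. G\"ottsche and R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\mathbb P^2$ and enumerative geometry}, J. Differential Geom. 48 (1998), 61--90.

\bibitem{KQR} S. Katz, Z. Qin and Y. Ruan, \emph{Enumeration of nodal genus-$2$ plane curves with fixed complex structure}, J. Algebraic Geom. 7 (1998), 569--587.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem{Ran1} Z. Ran, \emph{Bend, break and count}, Israel J. Math. 111 (1999), 109--124; arXiv:alg-geom/9704004.

\bibitem{Ran2} Z. Ran, \emph{Enumerative geometry of divisorial families of rational curves}, arXiv:math/0205090.

\bibitem{Va} R. Vakil, \emph{Enumerative geometry of plane curves of low genus}, arXiv:math/9803007.

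\bibitem{Zi} A. Zinger, \emph{Counting rational curves of arbitrary shape in projective spaces}, Geom. Topol. 9 (2005), 571--697.

\end{thebibliography}

\end{document}
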